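\documentclass[leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Corners of spectral triples, Coulhon-Varopoulos dimension and Cwikel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
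Arhancet proved that a completely bounded heat kernel estimate of dimension $d$ on a finite von Neumann algebra makes the Hodge-Dirac operator $d^+$-summable. The converse is false. We strengthen this theorem to an equivalence, valid on every semifinite algebra $\M$: the estimate holds if and only if the corners $e\M e$ are $d^+$-summable with constants proportional to the trace of $e$. This determines the completely bounded local Coulhon-Varopoulos dimension from spectral data. The estimate is also equivalent to a Cwikel inequality, and for finite traces it implies the critical $\Lp\log\Lp$ inequality. For non-tracial states we give a weighted criterion for all KMS-symmetric semigroups. In the GNS-symmetric case the corner criterion holds up to one logarithm, which is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Let $T_t=\e^{-tA}$ be a symmetric sub-Markovian semigroup on $\M$, with Dirichlet form $\E$. Cipriani and Sauvageot \cite{CiS03} factor the generator as $A=\partial^*\partial$ for a closed derivation $\partial$. This gives the Hodge-Dirac operator
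\[
D=\begin{bmatrix}0&\partial^*\\ \partial&0\end{bmatrix}.
\]
When $\tau$ is finite, the spectral dimension $d_{\mathrm{sp}}$ is the infimum of the $p>0$ for which $|D|^{-1}$, taken on $(\ker D)^\perp$, lies in the weak Schatten class $S^{p,\infty}$. A second dimension comes from the smoothing effect of the semigroup. Put $c(t)=\norm{T_t}_{\cb,\Lp^1(\M)\to\M}$. The completely bounded local Coulhon-Varopoulos dimension $d_{\cb}$ is the infimum of the $d>0$ such that
\begin{equation}\label{CV}
c(t)\lesssim t^{-d/2},\qquad 0<t\le 1.
\end{equation}
We write $d_{\mathrm{CV}}$ for the analogous number defined with the ordinary operator norm.

The main theorem of \cite{Arh} says that, for finite $\tau$, the estimate \eqref{CV} implies $|D|^{-1}\in S^{d,\infty}$. Hence $d_{\mathrm{sp}}\le d_{\cb}$. The same paper shows that this inequality can be strict, and its Section 9 asks for a necessary and sufficient condition for equality.

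We show that the missing information is carried by the corners of $\M$. For a projection $e\in\M$, let $A_e$ be the operator of the restriction of $\E$ to $e\Lp^2(\M)e$. In the commutative case this is the generator with Dirichlet conditions outside a set. Let $N_e$ be its eigenvalue counting function. We denote left and right multiplication on $\Lp^2(\M)$ by $L_a$ and $R_a$.

\begin{thm}\label{th-main}
Let $(T_t)_{t\ge0}$ be a symmetric sub-Markovian semigroup on a semifinite von Neumann algebra $(\M,\tau)$, and let $d>0$. The following are equivalent.
\begin{enumerate}
\item The estimate \eqref{CV} holds.
\item Uniformly over projections $e$ of finite trace, $\norm{(1+A_e)^{-1/2}}_{S^{d,\infty}}^d\lesssim\tau(e)$. In other words,
\begin{equation}\label{corner}
N_e(\lambda)\lesssim\tau(e)(1+\lambda)^{d/2},\qquad\lambda>0.
\end{equation}
\item We have $\norm{L_aT_t}_{S^2}^2\lesssim t^{-d/2}\norm{a}_2^2$ for $a\in\M\cap\Lp^2(\M)$ and $0<t\le1$.
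\end{enumerate}
\end{thm}

The theorem of \cite{Arh} is the implication $1\Rightarrow2$ for finite $\tau$ and the single projection $e=1$. Our main contribution is the implication $2\Rightarrow1$, whose hypothesis involves no matrix amplification. We prove the equivalence for every doubling profile in place of $t^{-d/2}$, so large times are covered as well (Theorem \ref{th-profile}).

In the commutative case the equivalence is classical. A heat kernel bound amounts to a Faber-Krahn inequality for the first Dirichlet eigenvalue, and that inequality controls all higher eigenvalues; see Grigor'yan \cite{Gri94}. For noncommutative algebras the last step fails. The first eigenvalues describe only the ordinary norm of $T_t$ (Proposition \ref{prop-first}), and the higher ones are exactly what complete boundedness adds. We obtain the following answer to the question above.

\begin{cor}\label{cor-dim}
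Suppose that $\tau$ is finite. Then $d_{\cb}$ is the infimum of the $d$ for which \eqref{corner} holds. Thus $d_{\cb}=d_{\mathrm{sp}}$ if and only if \eqref{corner} holds for every $d>d_{\mathrm{sp}}$. Moreover,
\[
\max(d_{\mathrm{CV}},d_{\mathrm{sp}})\le d_{\cb}\le d_{\mathrm{CV}}+d_{\mathrm{sp}}.
\]
\end{cor}

Our second theorem inserts an arbitrary multiplier in the summability statement.

\begin{thm}\label{th-cwikel}
Let $(\M,\tau)$, $(T_t)_{t\ge0}$ and $d$ be as in Theorem \ref{th-main}, and put $G=(1+A)^{d/2}$.
\begin{enumerate}
\item Let $2<p<\infty$. Then \eqref{CV} holds if and only if $\norm{L_aG^{-1/p}}_{S^{p,\infty}}\lesssim\norm{a}_p$ for all $a\in\M\cap\Lp^p(\M)$.
\item If $\tau(1)=1$ and \eqref{CV} holds, then for all $a\in\M$
\[
\norm{L_aG^{-1/2}}_{S^{2,\infty}}^2\lesssim\norm{a^*a}_{\Lp\log\Lp},\qquad
\norm{L_aG^{-1/p}}_{S^{p,\infty}}\lesssim\norm{a}_2\quad(0<p<2).
\]
\end{enumerate}
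\end{thm}

Here $\Lp\log\Lp$ carries the Luxemburg norm of $u\log(\e+u)$. For $p=d>2$, the first part is a noncommutative form of the equivalence between the Sobolev and Cwikel-Lieb-Rozenblum inequalities, due to Levin and Solomyak \cite{LeS97}. On quantum tori these estimates are known; see \cite{LSZ20,McP22} for $p\ne2$ and the recent paper of Liu and Zhang \cite{LiZ26} for $p=2$. The abstract theorem of \cite{LiZ26} assumes an orthonormal basis of unitary eigenvectors, which we do not need.

Finally, we ask whether the trace itself can be dispensed with. Let $\varphi$ be a normal faithful state with density $h$, and put $v(e)=\norm{eh^{1/2}e}_2^2$. The definitions are recalled in Section \ref{sec-state}.

\begin{thm}\label{th-state}
Let $(T_t)_{t\ge0}$ be a KMS-symmetric sub-Markovian semigroup on a von Neumann algebra $(\M,\varphi)$, and let $d>0$.
\begin{enumerate}
\item The estimate \eqref{CV} holds if and only if
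\[
\Tr(T_tL_VR_VT_t)\lesssim t^{-d/2}\norm{h^{1/4}Vh^{1/4}}_2^2,\qquad V\in\M_+,\ 0<t\le1.
\]
In that case
\begin{equation}\label{corner-state}
N_e(\lambda)\lesssim v(e)(1+\lambda)^{d/2}
\end{equation}
for all projections $e$. In particular $|D|^{-1}\in S^{d,\infty}$.
\item If the semigroup is GNS-symmetric, then \eqref{corner-state} implies $c(t)\lesssim t^{-d/2}\log(\e/t)$ for $0<t\le1$. Hence $d_{\cb}$ is the infimum of the $d$ for which \eqref{corner-state} holds.
\item The logarithm in the second part cannot be replaced by any function that is $o(\log(\e/t))$.
\end{enumerate}
\end{thm}

For injective algebras, the conclusion $|D|^{-1}\in S^{d,\infty}$ is announced in \cite[Section 9]{Arh}. We do not know whether the second part extends to all KMS-symmetric semigroups.

\paragraph{Structure of the paper}
Section \ref{sec-prelim} fixes notation and contains two elementary lemmas. Theorem \ref{th-main} and Corollary \ref{cor-dim} are proved in Section \ref{sec-corners}, Theorem \ref{th-cwikel} in Section \ref{sec-cwikel}, and Theorem \ref{th-state} in Section \ref{sec-state}. Section \ref{sec-examples} shows that complete boundedness is needed even on the hyperfinite factor. It also confirms a conjecture of \cite{Arh} on the Sierpi\'nski gasket. Section \ref{sec-future} lists open questions.

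\section{Preliminaries}\label{sec-prelim}

\paragraph{Symmetric sub-Markovian semigroups}
We write $\Lp^p=\Lp^p(\M)$ and $\tau_n=\Tr\otimes\tau$ on $\Mat_n(\M)$. A symmetric sub-Markovian semigroup is a weak* continuous semigroup of normal completely positive contractions such that $\tau(T_t(x)y)=\tau(xT_t(y))$ for $x,y\in\M_+$. It acts contractively on every $\Lp^p$.

Maps act entrywise on matrices. We shall use the Schwarz inequality $T_t(X)^*T_t(X)\le T_t(X^*X)$ for rectangular matrices $X$. For $w\in\M_+$ it gives $\tau(wT_t(x)T_t(x)^*)\le\tau(T_t(w)xx^*)$, and the same with $x^*$ in place of $x$. Thus, on $\Lp^2$,
\begin{equation}\label{schwarz}
T_tL_wT_t\le L_{T_tw},\qquad T_tR_wT_t\le R_{T_tw}.
\end{equation}

\paragraph{Dirichlet forms and corners}
Put $\E(x)=\norm{A^{1/2}x}_2^2$, and $\E([z_{kl}])=\sum\E(z_{kl})$ for matrices. We have $\E(x^*)=\E(x)$. If $Z\in\Mat_n(\dom\E)$ is selfadjoint and $f\colon\mathbb R\to\mathbb R$ is $1$-Lipschitz with $f(0)=0$, then by \cite{DL92,CiS03}
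\begin{equation}\label{lipschitz}
f(Z)\in\Mat_n(\dom\E)\quad\text{and}\quad\E(f(Z))\le\E(Z).
\end{equation}

The restriction of $\E$ to $\dom\E\cap e\Lp^2e$ is closed. It defines a positive selfadjoint operator $A_e$ on the closure of that space. Let $N_e(\lambda)$ be the supremum of the dimensions of the subspaces of $\dom\E\cap e\Lp^2e$ on which $\E(x)\le\lambda\norm{x}_2^2$. If $N_e$ is everywhere finite, then $A_e$ has discrete spectrum and $N_e$ counts its eigenvalues.

The non-zero spectra of $\partial^*\partial$ and $\partial\partial^*$ agree, with multiplicities. So the bound $N_1(\lambda)\lesssim(1+\lambda)^{d/2}$ implies $|D|^{-1}\in S^{d,\infty}$. The same remark applies to the Hodge-Dirac operator of the restriction of $\partial$ to a corner.

\paragraph{Completely bounded norms}
For $Y=[y_{kl}]\in\Mat_n(\Lp^1)$, put $\m(Y)=[\tau(y_{kl})]\in\Mat_n$. Let $\mathcal C$ be the set of positive matrices, of any size, with entries in $\M\cap\Lp^1$. Let $\mathcal C_1=\{Y\in\mathcal C:\m(Y)\le1\}$. Since $T_t$ does not increase the trace of positive elements, $\mathcal C_1$ is stable under $T_t$. We have
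\begin{equation}\label{cb-order}
c(t)=\sup_{Y\in\mathcal C_1}\norm{T_tY}_\infty.
\end{equation}
Indeed, $\Mat_n(\Lp^1)$ is the space of normal completely bounded maps $\M^{\mathrm{op}}\to\Mat_n$. A positive $Y$ corresponds to a completely positive map, of norm $\norm{\m(Y)}_\infty$. By \cite[Theorem 8.3]{Pau02}, after taking normal parts, every element of the unit ball is the off-diagonal block of a positive matrix whose diagonal blocks $Y_1,Y_2$ satisfy $\m(Y_i)\le1$. Complete positivity of $T_t$ and density now give \eqref{cb-order}.

The next lemma is a version of the factorization of $\Lp^1\to\Lp^\infty$ estimates through $\Lp^2$; compare \cite[Lemma 3.1]{GJL20}.

\begin{lemma}\label{lem-square}
If $\norm{T_tY}_2^2\le\theta\norm{\m(Y)}_2^2$ for all $Y\in\mathcal C$, then $c(2t)\le\theta$.
\end{lemma}

\begin{proof}
Let $Y\in\mathcal C_1$ and $Z\in\mathcal C$ have the same size, and put $b=(\m(Z)+\varepsilon)^{1/4}$. Conjugation by scalar matrices commutes with $T_t$ and with $\m$. Both $b\,\m(Y)b$ and $b^{-1}\m(Z)b^{-1}$ lie between $0$ and $b^2$. Hence
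\[
\tau_n(Z\,T_{2t}Y)=\tau_n\big(T_t(b^{-1}Zb^{-1})\,T_t(bYb)\big)\le\theta\Tr b^4 .
\]
Letting $\varepsilon\to0$ gives $\tau_n(Z\,T_{2t}Y)\le\theta\,\tau_n(Z)$ for all $Z$. So $T_{2t}Y\le\theta$, and \eqref{cb-order} applies.
\end{proof}

\paragraph{Nash's argument}
A \emph{profile} is a nondecreasing function $\beta\colon(0,\infty)\to(0,\infty)$ such that $\beta(2\lambda)\le q\beta(\lambda)$ for some $q\ge1$. We use the following form of the argument of \cite{Nas58}.

\begin{lemma}\label{lem-ode}
Let $u\ge0$ be a bounded $C^1$ function on $(0,\infty)$ such that $u\le-\frac4\lambda u'+\theta\beta(\lambda)$ for every $\lambda>0$. Then $u(t)\le C_q\theta\beta(1/t)$, where $C_q$ depends only on $q$.
\end{lemma}

\begin{proof}
Integration over $[t/2,t]$ gives $u(t)\le\theta\beta(\lambda)+\e^{-\lambda t/8}u(t/2)$. With $\lambda=8\log(2q)/t$ we obtain
\[
u(t)\le C\theta\beta(1/t)+(2q)^{-1}u(t/2),
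\]
where $C$ depends only on $q$. Iterate this inequality and use $\beta(2^j/t)\le q^j\beta(1/t)$. The remainder tends to $0$ because $u$ is bounded.
\end{proof}

\section{Local Coulhon-Varopoulos dimension and the spectra of corners}\label{sec-corners}

\paragraph{From the heat kernel to the corners}
We first bound the density of an orthonormal family. Such density bounds are the basis of Rumin's method \cite{Rum11} in the commutative case.

\begin{prop}\label{prop-direct}
For $a\in\M\cap\Lp^2$, every projection $e$ of finite trace and all $t,\lambda>0$,
\[
\norm{L_aT_t}_{S^2}^2\le c(t)\norm{a}_2^2,\qquad N_e(\lambda)\le\e^{2t\lambda}\norm{L_eT_t}_{S^2}^2 .
\]
\end{prop}

\begin{proof}
Let $x_1,\dots,x_n\in\M\cap\Lp^2$ be orthonormal, and let $X$ be the row $(x_1,\dots,x_n)$. Then $X^*X\in\mathcal C_1$. By the Schwarz inequality and \eqref{cb-order}, $T_t(X)^*T_t(X)\le c(t)$. Therefore
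\[
\sum_jT_t(x_j)T_t(x_j)^*=T_t(X)T_t(X)^*\le c(t).
\]
This gives $\sum_j\norm{aT_tx_j}_2^2\le c(t)\norm a_2^2$, and the first inequality follows by density.

If $x\in e\Lp^2e$ is a unit vector with $\E(x)\le\lambda$, Jensen's inequality gives $\norm{T_tL_ex}_2^2\ge\e^{-2t\lambda}$. Summing over an orthonormal family proves the second inequality.
\end{proof}

\paragraph{From the corners to the heat kernel}
In the next two statements, $\beta$ is a profile and we assume that
\begin{equation}\label{hyp}
N_e(\lambda)\le\tau(e)\beta(\lambda)\qquad\text{for all }\lambda>0\text{ and all }e\text{ of finite trace}.
\end{equation}
A family which is merely concentrated in a corner need not satisfy the Dirichlet condition there. We move it into another corner by truncating the whole family at once.

\begin{lemma}\label{lem-cut}
Let $x_1,\dots,x_N\in\dom\E$ be orthonormal. Let $e$ be a projection of finite trace such that $\sum_j\norm{ex_je}_2^2\ge N/2$. Then for every $\lambda>0$
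\[
N\le\frac8\lambda\sum_j\E(x_j)+512\,\beta(\lambda)\tau(e).
\]
\end{lemma}

\begin{proof}
Put $s^2=N/(32\tau(e))$ and $g_s(r)=(1-sr^{-1/2})_+$, with $g_s(0)=0$. Let $X=(x_1,\dots,x_N)$, $\rho=XX^*$ and $g=g_s(\rho)$. The function $f(r)=r\,g_s(r^2)$ is $1$-Lipschitz, and
\[
f(\widetilde X)=\begin{bmatrix}0&gX\\(gX)^*&0\end{bmatrix}\qquad\text{for}\qquad\widetilde X=\begin{bmatrix}0&X\\X^*&0\end{bmatrix}.
\]
By \eqref{lipschitz}, $\sum\E(gx_j)\le\sum\E(x_j)$. Now apply the same operation to the adjoints of the $gx_j$. With $\rho'=\sum(gx_j)^*(gx_j)$, $g'=g_s(\rho')$ and $z_j=gx_jg'$, we get
\begin{equation}\label{cut-energy}
\sum_j\E(z_j)\le\sum_j\E(x_j).
\end{equation}
Let $e'$ be the supremum of the supports of $g$ and $g'$. Then $z_j\in e'\Lp^2e'$, and Chebyshev's inequality gives $\tau(e')\le2N/s^2=64\tau(e)$.

Since $(1-g_s(r))^2r\le s^2$, we have
\[
\sum_j\norm{e(x_j-gx_j)}_2^2\le s^2\tau(e),\qquad\sum_j\norm{(gx_j-z_j)e}_2^2\le s^2\tau(e).
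\]
By the triangle inequality,
\[
\Big(\sum_j\norm{z_j}_2^2\Big)^{1/2}\ge\sqrt{N/2}-2s\sqrt{\tau(e)}=\sqrt{N/8}.
\]
Let $Q$ be the spectral projection of $A_{e'}$ for $[0,\lambda]$. Its rank is at most $N_{e'}(\lambda)$. The $z_j$ are the images of an orthonormal family under a contraction, so $\sum\norm{Qz_j}_2^2\le N_{e'}(\lambda)$. Also $\norm{z_j-Qz_j}_2^2\le\E(z_j)/\lambda$. By \eqref{hyp} and \eqref{cut-energy},
\[
\frac N8\le64\,\tau(e)\beta(\lambda)+\frac1\lambda\sum_j\E(x_j).\qedhere
\]
\end{proof}

\begin{prop}\label{prop-nash}
Let $\gamma$ be a positive operator of finite rank on $\Lp^2$. Suppose that $\gamma\le L_w$ and $\gamma\le R_w$ for some positive $w\in\M\cap\Lp^1$. Then
\[
\Tr(T_t\gamma T_t)\le2048\,C_q\,\beta(1/t)\,\tau(w),\qquad t>0.
\]
\end{prop}

\begin{proof}
Put $\gamma_t=T_t\gamma T_t$, $w_t=T_tw$ and $u(t)=\Tr\gamma_t$. By \eqref{schwarz}, $\gamma_t\le L_{w_t}$ and $\gamma_t\le R_{w_t}$. Fix $t>0$ and write $\gamma_t=\sum\mu_j|x_j\rangle\langle x_j|$, with $\mu_j>0$ and orthonormal $x_j\in\dom A$. Then $u'(t)=-2\sum\mu_j\E(x_j)$.

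For $\delta>0$, let $\Pi$ be the projection onto the span of the $x_j$ with $\mu_j>\delta$. Let $e_\delta=1_{(\delta/4,\infty)}(w_t)$. From $\delta\Pi\le L_{w_t}$ we get $L_{1-e_\delta}\Pi L_{1-e_\delta}\le\frac14$, that is $\norm{L_{1-e_\delta}\Pi}^2\le\frac14$. The same holds for $R_{1-e_\delta}$. Thus $\norm{e_\delta x_je_\delta}_2^2\ge\frac12$ whenever $\mu_j>\delta$. Lemma \ref{lem-cut} gives
\[
\#\{j:\mu_j>\delta\}\le\frac8\lambda\sum_{\mu_j>\delta}\E(x_j)+512\,\beta(\lambda)\tau(e_\delta).
\]
We integrate in $\delta$, using $\int_0^\infty\tau(e_\delta)\,d\delta=4\tau(w_t)\le4\tau(w)$. The result is
\[
u(t)\le-\frac4\lambda u'(t)+2048\,\beta(\lambda)\tau(w),
\]
and Lemma \ref{lem-ode} concludes the proof.
\end{proof}

Applied to matrices, this proposition will give only a restricted version of the hypothesis of Lemma \ref{lem-square}. The next result upgrades it. The semigroup law provides a second estimate, in $\Lp^3$, and we then interpolate in the manner of Marcinkiewicz. Assumption \eqref{hyp} is not used here.

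\begin{prop}\label{prop-upgrade}
Let $t>0$. If $\norm{T_tY}_2^2\le\theta\norm Y_1$ for all $Y\in\mathcal C_1$, then $c(4t)\le5\theta$.
\end{prop}

\begin{proof}
Write $T=T_t$.

\emph{Step 1.} Let $Y\in\mathcal C_1$ and $s>0$. The matrix $Y_s=(TY-s)_+$ lies between $0$ and $TY$, so it belongs to $\mathcal C_1$. From $TY\le s+Y_s$ we get $T^2Y-s\le TY_s$. Pairing this inequality with $(T^2Y-s)_+$ shows that
\[
\norm{(T^2Y-s)_+}_2^2\le\norm{TY_s}_2^2\le\theta\norm{Y_s}_1 .
\]
We integrate in $s$ and put $\eta=\frac32\theta^2$. This yields
\begin{equation}\label{cube}
\norm{T^2Y}_3^3=3\int_0^\infty\norm{(T^2Y-s)_+}_2^2\,ds\le\tfrac32\theta\norm{TY}_2^2\le\eta\norm Y_1 .
\end{equation}

\emph{Step 2.} Let $Y\in\mathcal C$. Put
\[
b=\m(Y)+\varepsilon,\qquad Y_0=b^{-1/2}Yb^{-1/2},\qquad Z=T^2Y_0 .
\]
Let $f_r=1_{(r,\infty)}(b)\in\Mat_n$ and $\nu(r)=\Tr f_r$. The matrix $f_rY_0f_r$ belongs to $\mathcal C_1$, has $\Lp^1$ norm at most $\nu(r)$, and is mapped to $f_rZf_r$ by $T^2$. The element $B_r=Z^{1/2}f_rZ^{1/2}$ has the same $\Lp^p$ norms as $f_rZf_r$. So \eqref{cube} and H\"older's inequality give
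\[
\norm{B_r}_1\le\nu(r),\qquad\norm{B_r}_3\le(\eta\,\nu(r))^{1/3},\qquad\norm{B_r}_{3/2}\le\eta^{1/6}\nu(r)^{2/3}.
\]
Since $b=\int_0^\infty f_r\,dr$, it follows that
\[
\norm{T^2Y}_2^2=\tau_n(bZbZ)=2\iint_{s<r}\tau_n(B_rB_s)\,ds\,dr\le2\eta^{1/2}\iint_{s<r}\nu(r)^{2/3}\nu(s)^{1/3}\,ds\,dr .
\]
By the arithmetic-geometric mean inequality,
\[
\nu(r)^{2/3}\nu(s)^{1/3}\le\tfrac23(r/s)^{3/4}\nu(r)+\tfrac13(s/r)^{3/2}\nu(s).
\]
Hence the last double integral is at most $(\frac83+\frac23)\int_0^\infty r\nu(r)\,dr=\frac53\Tr b^2$. Now $\frac{10}3\eta^{1/2}\le5\theta$. Letting $\varepsilon\to0$, we obtain $\norm{T^2Y}_2^2\le5\theta\norm{\m(Y)}_2^2$, and Lemma \ref{lem-square} applies.
\end{proof}

\begin{thm}\label{th-profile}
For every profile $\beta$, the following are equivalent.
\begin{enumerate}
\item $c(t)\lesssim\beta(1/t)$ for $t>0$.
\item $N_e(\lambda)\lesssim\tau(e)\beta(\lambda)$ for $\lambda>0$ and all projections $e$ of finite trace.
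\item $\norm{L_aT_t}_{S^2}^2\lesssim\beta(1/t)\norm a_2^2$ for $t>0$ and $a\in\M\cap\Lp^2$.
\end{enumerate}
The best constants are comparable up to factors depending only on $q$.
\end{thm}

\begin{proof}
Proposition \ref{prop-direct} gives $1\Rightarrow3$, and also $3\Rightarrow2$ by taking $t=1/\lambda$.

For $2\Rightarrow1$ we may assume \eqref{hyp}. Let $Y=[y_{kl}]\in\mathcal C_1$, and put
\[
\gamma=\sum_{k,l}|y_{kl}\rangle\langle y_{kl}|,\qquad w=\sum_ky_{kk}.
\]
Consider the positive functional $\omega=\tau_n(Y\,\cdot)$. For $x\in\M\cap\Lp^2$,
\[
\langle x,\gamma x\rangle=\sum_{k,l}|\tau(y_{kl}x)|^2=\sup\big\{|\omega(b\otimes x)|^2:b\in\Mat_n,\ \norm b_2\le1\big\}.
\]
Since $\m(Y)\le1$, both $\omega(bb^*\otimes1)$ and $\omega(b^*b\otimes1)$ are at most $\norm b_2^2$. Write $b\otimes x$ as the product of $b\otimes1$ and $1\otimes x$, in either order, and apply the Cauchy-Schwarz inequality for $\omega$. We find that $\langle x,\gamma x\rangle$ is at most $\tau(wx^*x)$ and at most $\tau(wxx^*)$. Thus $\gamma\le R_w$ and $\gamma\le L_w$.

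By Proposition \ref{prop-nash},
\[
\norm{T_tY}_2^2=\Tr(T_t\gamma T_t)\le2048\,C_q\,\beta(1/t)\norm Y_1 .
\]
Proposition \ref{prop-upgrade} and the doubling property give the first assertion.
\end{proof}

Theorem \ref{th-main} is the case $\beta(\lambda)=(1+\lambda)^{d/2}$, because $c(t)$ and $\norm{L_aT_t}_{S^2}$ are nonincreasing in $t$.

\paragraph{The first eigenvalue}
For comparison, we record the criterion for the ordinary norm. Its proof is the classical one. See \cite{Xio17} for the related noncommutative Sobolev inequalities.

\begin{prop}\label{prop-first}
Let $\beta$ be a profile. Then $\norm{T_t}_{\Lp^1\to\M}\lesssim\beta(1/t)$ for $t>0$ if and only if there is a constant $C$ such that $N_e(\lambda)\ge1$ implies $C\tau(e)\beta(\lambda)\ge1$.
\end{prop}

\begin{proof}
If $x\in e\Lp^2e$ is a unit vector with $\E(x)\le\lambda$, then
\[
\e^{-1}\le\langle x,T_{1/\lambda}x\rangle\lesssim\beta(\lambda)\norm x_1^2\le\beta(\lambda)\tau(e).
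\]
Conversely, let $y\in\dom\E$ be positive with $\norm y_1\le1$, and put $s=2C\beta(\lambda)$. The support of $z=(y-s)_+$ has trace at most $1/s$, so $\lambda\norm z_2^2\le\E(z)\le\E(y)$. As $y^2\le z^2+2sy$, we get
\[
\norm y_2^2\le\lambda^{-1}\E(y)+4C\beta(\lambda).
\]
Lemma \ref{lem-ode}, applied to $u(t)=\norm{T_ty}_2^2$, gives $\norm{T_t}_{\Lp^1\to\Lp^2}^2\lesssim\beta(1/t)$. Symmetry and the semigroup law finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-dim}]
Only the upper bound on $d_{\cb}$ remains to be proved. Let $d_1>d_{\mathrm{CV}}$ and $d_2>d_{\mathrm{sp}}$. The kernel of $A$ is the $\Lp^2$-space of the fixed-point algebra. By ultracontractivity, the traces of the non-zero projections of this algebra are bounded below, so it is finite-dimensional. Hence $N_e(\lambda)\le N_1(\lambda)\lesssim(1+\lambda)^{d_2/2}$. If $N_e(\lambda)\ne0$, Proposition \ref{prop-first} gives $1\lesssim\tau(e)(1+\lambda)^{d_1/2}$. So \eqref{corner} holds with $d=d_1+d_2$.
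\end{proof}

\section{Cwikel estimates}\label{sec-cwikel}

Given Proposition \ref{prop-direct}, the estimates follow from Cwikel's decomposition \cite{Cwi77}; see \cite{LSZ20} for an abstract version. At $p=2$ we split off a finite-rank term, as in \cite{LiZ26}. The converse rests on Theorem \ref{th-main}.

\begin{proof}[Proof of Theorem \ref{th-cwikel}]
Assume \eqref{CV}. By polar decomposition we may take $a\ge0$. Proposition \ref{prop-direct} with $t=r^{-2/d}$ gives
\[
\norm{L_a1_{[0,r]}(G)}_{S^2}^2\le C_0r\norm a_2^2
\]
for $r\ge1$. The left side vanishes for $r<1$. Integrating over level sets, we obtain for every nonincreasing function $\phi\ge0$
\begin{equation}\label{HS}
\norm{L_a\phi(G)}_{S^2}^2\le C_0\norm a_2^2\int_0^\infty\phi(r)^2\,dr .
\end{equation}

Let $e_k$ and $P_k$ be the spectral projections of $a$ and of $\phi(G)$ for $(2^{k-1},2^k]$. Write $L_a\phi(G)=S_1+S_2$, where
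\[
S_1=\sum_{k+l\le0}L_{ae_k}\phi(G)P_l .
\]
For fixed $k+l$, the terms have orthogonal ranges, orthogonal supports, and norm at most $2^{k+l}$. So $\norm{S_1}\le2$. The remainder is
\[
S_2=\sum_kL_{ae_k}(\phi1_{\{\phi>2^{-k}\}})(G),
\]
and its terms have orthogonal ranges. We apply \eqref{HS} to each of them and use $2^{-k}\ge(2a)^{-1}$ on $e_k$. With $s_j$ denoting singular values, this gives
\begin{equation}\label{count}
\#\{j:s_j(L_a\phi(G))>3\}\le\norm{S_2}_{S^2}^2\le C_0\tau(a^2\Phi(a)),\qquad\Phi(u)=\int_{\{\phi>1/(2u)\}}\phi(r)^2\,dr .
\end{equation}

For $p>2$ and $\phi(r)=r^{-1/p}$ we have $\Phi(u)=\frac p{p-2}(2u)^{p-2}$. Rescaling $a$ in \eqref{count} proves the estimate of the first part.

Now let $p\le2$ and $\tau(1)=1$. For $R>0$ take $\phi(r)=\min(1,(R/r)^{1/p})$. Then $\Phi(u)\lesssim R\log(\e+u^2)$ if $p=2$, and $\Phi(u)\lesssim R$ if $p<2$. The operator $G^{-1/p}-R^{-1/p}\phi(G)$ has rank at most $\Tr1_{[0,R]}(G)\le C_0R$. Normalize $a$ so that the right side of the desired estimate equals $1$. Then \eqref{count} shows that $L_aG^{-1/p}$ has $O(R)$ singular values larger than $3R^{-1/p}$. This proves the second part.

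Conversely, assume the estimate of the first part. If $x\in e\Lp^2e$ is a unit vector with $\E(x)\le\lambda$, Jensen's inequality gives $\norm{G^{-1/p}L_ex}_2\ge(1+\lambda)^{-d/(2p)}$. By the min-max principle,
\[
N_e(\lambda)(1+\lambda)^{-d/2}\le\norm{L_eG^{-1/p}}_{S^{p,\infty}}^p\lesssim\tau(e).
\]
Theorem \ref{th-main} now gives \eqref{CV}.
\end{proof}

\section{The $\sigma$-finite case}\label{sec-state}

\paragraph{Setting}
Let $\varphi$ be a normal faithful state on $\M$. We use the Haagerup spaces $\Lp^p$ with their trace functional $\tr$. The density of a normal positive functional $\psi$ is denoted by $h_\psi$. Put
\[
h=h_\varphi,\qquad H=\Lp^2,\qquad\xi_0=h^{1/2},\qquad\iota(x)=h^{1/4}xh^{1/4}.
\]
Let $\Delta$ be the modular operator, $J\xi=\xi^*$ the modular conjugation, and $(\sigma_s)$ the modular group.

A weak* continuous semigroup of normal completely positive contractions is KMS-symmetric if the maps $\iota(x)\mapsto\iota(T_tx)$ are symmetric. They then extend to a contraction semigroup $T_t=\e^{-tA}$ on $H$ \cite{Cip97}. The semigroup is GNS-symmetric if it also commutes with $(\sigma_s)$. We define $N_e$ as before. The operator $D$ may be built from any closed $\partial$ with $A=\partial^*\partial$; see \cite{VeW26} for representations by derivations.

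Now $c(t)$ is the completely bounded norm of $h^{1/2}xh^{1/2}\mapsto T_tx$ from $\Lp^1$ to $\M$. Formula \eqref{cb-order} remains true, with the same proof, if $\mathcal C$ is the set of positive matrices over $\M$ and $\m(Y)=[\varphi(y_{kl})]$. Lemma \ref{lem-square} also remains true: replace $\norm{T_tY}_2$ by $\norm{\iota(T_tY)}_2$, and $\tau_n(ZY)$ by $\langle\iota(Z),\iota(Y)\rangle$.

Put $Q_\psi(x)=\norm{h_\psi^{1/4}xh_\psi^{1/4}}_2^2$. This is norm continuous in $\psi$. For a normal completely positive contraction $\Psi$ between von Neumann algebras, we have the monotonicity inequality
\begin{equation}\label{monotone}
Q_\psi(\Psi(x))\le Q_{\psi\circ\Psi}(x);
\end{equation}
see \cite{Uhl77} or \cite[Theorem 5.1]{HJX10}. Applied to $x\mapsto x\oplus x$, it shows that $Q_\psi(x)$ is concave in $\psi$. If $h_\psi^{1/2}=\iota(V)$ with $V\in\M_+$, then
\begin{equation}\label{weight}
Q_\psi(x)=\langle\iota(x),L_VR_V\iota(x)\rangle,\qquad\psi(1)=\norm{\iota(V)}_2^2 .
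\end{equation}
Finally, put
\[
B_t(V)=\Tr(T_tL_VR_VT_t),\qquad\kappa(t)=\sup\{B_t(V):V\in\M_+,\ \norm{\iota(V)}_2\le1\}.
\]

\paragraph{The weighted criterion}
The following result is related to Pisier's formula for the norm of $\sum x_j\otimes\overline{x_j}$ \cite{Pis96}.

\begin{prop}\label{prop-weighted}
We have $c(2t)\le\kappa(t)\le c(t)$. If $c(t)<\infty$, then $B_t^{1/2}$ is a seminorm on the selfadjoint part of $\M$.
\end{prop}

\begin{proof}
Suppose that $c(t)<\infty$. The algebra $\mathcal N=\M\overline\otimes\M'$ acts on $H\otimes H$, with cyclic and separating vector $\Omega=\xi_0\otimes\xi_0$. Its modular operator is $\Delta\otimes\Delta^{-1}$ and its modular conjugation is $\widetilde J=J\otimes J$. The natural cone $\mathcal P$ is selfdual and stable under $z\widetilde Jz\widetilde J$ for $z\in\mathcal N$. It contains the image of $\mathcal N_+$ under $I(z)=(\Delta\otimes\Delta^{-1})^{1/4}z\Omega$. Identify $H\otimes H$ with $S^2(H)$ by $\xi\otimes J\xi'\mapsto|\xi\rangle\langle\xi'|$. Then $I(x\otimes JyJ)=|\iota(x)\rangle\langle\iota(y)|$.

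By \cite{EfR90}, $\mathcal N$ is isometric to the space of completely bounded maps $\Lp^1\to\M$. The element $x\otimes JyJ$ corresponds to the map $h^{1/2}zh^{1/2}\mapsto\langle\iota(y),\iota(z)\rangle x$, and positive elements correspond to completely positive maps. So $T_t$ has a kernel $K$ with $0\le K\le c(t)$. By weak* continuity, $\zeta=I(K)$ is the operator $T_t$ on $H$. Both $\zeta$ and $c(t)\Omega-\zeta$ belong to $\mathcal P$.

For selfadjoint $V$, composition with $L_VR_V$ is the operator $(V\otimes1)\widetilde J(V\otimes1)\widetilde J$, which preserves $\mathcal P$. Hence the quadratic form $B_t(V)=\langle\zeta,L_VR_V\zeta\rangle$ is nonnegative, and $B_t^{1/2}$ is a seminorm. Moreover, since $T_t\xi_0\le\xi_0$,
\[
B_t(V)\le c(t)\langle\Omega,L_VR_V\zeta\rangle=c(t)\langle V\xi_0V,T_t\xi_0\rangle\le c(t)\norm{\iota(V)}_2^2 .
\]
This proves $\kappa(t)\le c(t)$.

For the other inequality, let $Y\in\Mat_n(\M)$ be positive and invertible. The map
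\[
\Psi(x)=[\langle\iota(y_{kl}),\iota(x)\rangle]_{k,l}
\]
is normal and completely positive, and $b=\Psi(1)$ is the transpose of $\m(Y)$. The functional $\psi=\Tr(b\Psi(\cdot))$ has mass $\norm{\m(Y)}_2^2$ and is dominated by a multiple of $\varphi$. Hence $h_\psi^{1/2}$ is dominated by a multiple of $\xi_0$, so it equals $\iota(V)$ for some $V\in\M_+$.

Apply \eqref{monotone} to the unital map $b^{-1/2}\Psi(\cdot)b^{-1/2}$ and the functional $\Tr(b^2\,\cdot)$. We get $\norm{\Psi(x)}_2^2\le Q_\psi(x)$. By \eqref{weight}, this means that
\[
\sum_{k,l}|\iota(y_{kl})\rangle\langle\iota(y_{kl})|\le L_VR_V .
\]
Therefore $\norm{\iota(T_tY)}_2^2\le B_t(V)\le\kappa(t)\norm{\m(Y)}_2^2$. By continuity this holds for every positive $Y$, and Lemma \ref{lem-square} gives $c(2t)\le\kappa(t)$.
\end{proof}

As in Proposition \ref{prop-direct}, we have $N_e(\lambda)\le\e^{2t\lambda}B_t(e)$. Also $\norm{\iota(e)}_2^2=v(e)$. So the first part of Theorem \ref{th-state} follows.

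\paragraph{Corners in the GNS-symmetric case}

\begin{proof}[Proof of Theorem \ref{th-state}, second part]
Let $\A$ be the centralizer of $\varphi$. On $\A$ the state $\varphi$ is a trace, and $v(e)=\varphi(e)$ for projections $e\in\A$. Taking $e=1$ in \eqref{corner-state} shows that $A$ has discrete spectrum and that $T_t$ is trace-class. Since $\Delta$ commutes with $A$, the space $H$ has an orthonormal basis of eigenvectors of $\Delta$. We call such eigenvectors homogeneous.

The semigroup restricts to a symmetric sub-Markovian semigroup on $(\A,\varphi)$, whose corner counting functions are at most $N_e$. By Theorem \ref{th-main},
\begin{equation}\label{centralizer}
\norm{T_tu}_\infty\lesssim t^{-d/2}\varphi(u),\qquad u\in\Lp^1(\A)_+,\ 0<t\le1.
\end{equation}

\emph{Step 1. Lemma \ref{lem-cut} holds with $\varphi$ in place of $\tau$, if $e\in\A$ and the $x_j$ are homogeneous.}
Let $\Delta x_j=\mu_jx_j$. Equip $\Mat_{N+1}(\M)$ with the functional of density $\widetilde h=\operatorname{diag}(1,\mu_1,\dots,\mu_N)\otimes h$. The matrix $\widetilde X$ of that lemma is fixed by the corresponding modular group. Hence $\widetilde X=\widetilde x\,\widetilde h^{1/2}$, where $\widetilde x$ is a selfadjoint element of the tracial $\Lp^2$-space of the centralizer. The entrywise semigroup restricts to a symmetric sub-Markovian semigroup on this centralizer, so \eqref{lipschitz} applies to $\widetilde x$.

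The upper left entry of $\widetilde x^2$ is the element $\rho\in\Lp^1(\A)_+$ defined by $\sum x_jx_j^*=\rho h$. With $g=g_s(\rho)\in\A$, we thus have $\sum\E(gx_j)\le\sum\E(x_j)$. The vectors $gx_j$ and their adjoints are again homogeneous. So $\rho'$, $g'$ and $e'$ can be defined over $\A$ in the same way, and the remaining estimates of the lemma are unchanged.

\emph{Step 2. For projections $e\in\A$ and $0<t\le1$,}
\begin{equation}\label{restricted}
B_t(e)\lesssim t^{-d/2}\varphi(e).
\end{equation}
GNS symmetry gives $T_t(h^{1/2}x)=h^{1/2}T_t(x)$. For $w\in\M_+$, the Schwarz inequality and KMS symmetry give
\[
\tr\big(h^{1/2}wh^{1/2}T_t(x)T_t(x)^*\big)\le\tr\big(h^{1/2}T_t(w)h^{1/2}xx^*\big).
\]
This is the first inequality of \eqref{schwarz}, and the second follows by conjugating with $J$.

If $\gamma$ commutes with $\Delta$, the eigenvectors of $T_t\gamma T_t$ can be chosen homogeneous. If $w\in\A_+$, the spectral projections of $T_tw$ lie in $\A$. By Step 1, the proof of Proposition \ref{prop-nash} therefore applies to such $\gamma$ and $w$. Take $w=e$, and let $\gamma$ project onto finitely many vectors of a homogeneous orthonormal basis of $eHe$. Taking the supremum gives \eqref{restricted}.

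\emph{Step 3. General weights.}
Let $V\in\M_+$ with $\norm{\iota(V)}_2=1$, and let $\psi$ be the state with $h_\psi^{1/2}=\iota(V)$. By the mean ergodic theorem, the Ces\`aro means of $\psi\circ\sigma_s$ converge in norm to a state $\overline\psi=\varphi(u\,\cdot)$, with $u\in\Lp^1(\A)_+$.

If $\iota(x)$ is homogeneous, then $Q_{\psi\circ\sigma_s}(x)=Q_\psi(x)$. Concavity then gives $Q_\psi(x)\le Q_{\overline\psi}(x)$. Using also \eqref{monotone}, we get for such $x$
\[
Q_\psi(T_{2t}x)\le Q_{\overline\psi}(T_{2t}x)\le Q_{\overline\psi\circ T_t}(T_tx).
\]
The density of $\overline\psi\circ T_t$ has square root $\iota(W)$, where $W=(T_tu)^{1/2}$. By \eqref{centralizer}, $W\in\A_+$ and $\norm W_\infty\le M:=Ct^{-d/4}$, where we take $C\ge\e$. Moreover $\varphi(W^2)\le1$.

The projection onto an eigenspace of $\Delta$ is given by Ces\`aro means of the modular group, so it preserves $\iota(\M)$. Hence $H$ has a homogeneous orthonormal basis contained in $\iota(\M)$. Summing over this basis and using \eqref{weight}, we obtain
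\[
B_{2t}(V)\le B_t(W).
\]
In particular $\kappa(2t)\le M^2\Tr T_{2t}<\infty$. By Proposition \ref{prop-weighted}, $c$ is everywhere finite and $B_t^{1/2}$ is a seminorm.

Write $W=\int_0^Me_r\,dr$ with $e_r=1_{(r,\infty)}(W)$. Then \eqref{restricted} and the Cauchy-Schwarz inequality give
\[
B_t(W)^{1/2}\lesssim t^{-d/4}\int_0^M\varphi(e_r)^{1/2}\,dr\le t^{-d/4}\Big(1+(\log M)^{1/2}\Big(\int_1^Mr\varphi(e_r)\,dr\Big)^{1/2}\Big).
\]
The last integral is at most $\varphi(W^2)\le1$. Thus $c(4t)\le\kappa(2t)\lesssim t^{-d/2}\log(\e/t)$.
\end{proof}

\paragraph{Optimality of the logarithm}

\begin{proof}[Proof of Theorem \ref{th-state}, third part]
Let $\M=\bigoplus_{j\ge1}\Mat_{2^j}$. On the $j$-th block put
\[
h_j=\alpha\,8^{-j}\operatorname{diag}(1,2,\dots,2^j),\qquad T_t=\e^{-t\Lambda_j}\mathrm{Id},\qquad\Lambda_j=8^{2j/d},
\]
where $\alpha$ normalizes the state. This semigroup is sub-Markovian and GNS-symmetric.

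Let $e$ have rank $r_j$ in the $j$-th block. Then $N_e(\lambda)=\sum_{\Lambda_j\le\lambda}r_j^2$. By the interlacing of eigenvalues,
\[
v(e)\ge\alpha\sum_j8^{-j}(1+\dots+r_j)\ge\frac\alpha2\sum_j\Lambda_j^{-d/2}r_j^2 .
\]
So \eqref{corner-state} holds.

Now take $V=h_j^{-1}$ on the $j$-th block and $V=0$ elsewhere. Then $\norm{\iota(V)}_2^2=\Tr h_j^{-1}$ and $B_t(V)=\e^{-2t\Lambda_j}(\Tr h_j^{-1})^2$. For $t=1/\Lambda_j$, Proposition \ref{prop-weighted} gives
\[
c(t)\ge\e^{-2}\Tr h_j^{-1}\gtrsim j\,8^j\gtrsim t^{-d/2}\log(\e/t).\qedhere
\]
\end{proof}

\section{Examples}\label{sec-examples}

\subsection{The hyperfinite factor}

The free group examples of \cite{Arh} separate $d_{\mathrm{CV}}$ from $d_{\cb}$, but their algebras are not injective. The following example shows that injectivity cannot replace complete boundedness.

Let $\M=\bigotimes_{k\ge1}\Mat_2$ with its trace, and let $E_j$ be the conditional expectation onto the first $j$ factors. Put $\Lambda_0=0$ and $\Lambda_j=4^{2j/d}$ for $j\ge1$. Define
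\[
T_t=\sum_{j\ge0}(\e^{-t\Lambda_j}-\e^{-t\Lambda_{j+1}})E_j .
\]
This is a symmetric Markovian semigroup, and $A=\Lambda_j$ on the range of $E_j-E_{j-1}$. Since $N_1(\Lambda_j)=4^j$, we have $d_{\mathrm{sp}}=d$. On the other hand $\norm{E_j}_{\Lp^1\to\M}=2^j$, so $\norm{T_t}_{\Lp^1\to\M}\lesssim t^{-d/4}$ for $t\le1$. Hence $d_{\mathrm{CV}}\le d_{\mathrm{sp}}/2$.

\subsection{The Sierpi\'nski gasket}

Consider the standard Dirichlet form on the Sierpi\'nski gasket with the normalized Kusuoka measure $\nu$. It is conjectured in \cite[Section 9]{Arh} that $d_{\mathrm{CV}}>d_{\mathrm{sp}}$. Classical tools are enough to confirm this.

\begin{prop}
We have $d_{\mathrm{sp}}\le2\log_53<2\log_{25/3}5\le d_{\mathrm{CV}}$.
\end{prop}

\begin{proof}
Let $K_w$ be the cell of the word $w$, and $F_w$ the corresponding contraction. We use the following facts from \cite{Kig01,Kus89}. For any finite partition into cells,
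\[
\E(f)=\sum_w(5/3)^{|w|}\E(f\circ F_w).
\]
The oscillation of $f$ is $O(\E(f)^{1/2})$. Finally,
\[
\nu(K_w)=\tfrac12(5/3)^n\norm{U_{w_n}\cdots U_{w_1}}_{S^2}^2,\qquad n=|w|,
\]
where $U_i=(2+S_i)/5$ and $S_1,S_2,S_3$ are the reflections of the plane preserving an equilateral triangle.

Call $w$ heavy if $(3/5)^{|w|}\nu(K_w)>1/\lambda$. There are at most $\min(3^n,\lambda(3/5)^n)$ heavy words of length $n$. So the minimal non-heavy words give a partition into $O(\lambda^{\log_53})$ cells. If $f$ has mean zero on each of these cells, then $\norm f_2^2\lesssim\lambda^{-1}\E(f)$. By the min-max principle, $d_{\mathrm{sp}}\le2\log_53$.

The matrix $U_3U_2U_1$ has trace $10/125$ and determinant $27/125^2$. Its eigenvalues are not real, so it is similar to a multiple of a rotation. For $w=(123)^k$ and $n=3k$, it follows that
\[
\nu(K_w)\approx(5/3)^n(3/25)^n=5^{-n}.
\]
Fix $f\in\dom\E$ that vanishes at the three boundary vertices and equals $1$ on $K_{12}$. Extend $f\circ F_w^{-1}$ by zero outside $K_w$. This function has energy $(5/3)^n\E(f)$. Its squared norm is at least $\nu(K_{w12})\approx5^{-n}$. So the first eigenvalue of the corner $K_w$ is $O((25/3)^n)$. By Proposition \ref{prop-first}, $1\lesssim5^{-n}(25/3)^{nd/2}$ for every $d>d_{\mathrm{CV}}$. Hence $d_{\mathrm{CV}}\ge2\log_{25/3}5$.
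\end{proof}

\section{Future directions and open questions}\label{sec-future}

\paragraph{KMS-symmetric semigroups}
Without GNS symmetry, we have the weighted criterion and the implication from \eqref{CV} to \eqref{corner-state}. Does \eqref{corner-state} still imply $d_{\cb}\le d$? Our truncation uses homogeneous vectors, which are not available in this generality.

\paragraph{The ordinary dimension of injective algebras}
If $\M$ is finite and injective, is $d_{\mathrm{sp}}\le2d_{\mathrm{CV}}$? The example on the hyperfinite factor shows that no constant smaller than $2$ is possible. We do not know whether $d_{\mathrm{CV}}<\infty$ forces $d_{\mathrm{sp}}<\infty$ for such algebras. By Corollary \ref{cor-dim}, it would then also force $d_{\cb}<\infty$.

\begin{thebibliography}{LSZ20}
\small

\bibitem[Arh]{Arh} C. Arhancet. Spectral triples, Coulhon-Varopoulos dimension and heat kernel estimates. arXiv:2209.12263.

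\bibitem[Cip97]{Cip97} F. Cipriani. Dirichlet forms and Markovian semigroups on standard forms of von Neumann algebras. J. Funct. Anal. 147 (1997).

\bibitem[CiS03]{CiS03} F. Cipriani and J.-L. Sauvageot. Derivations as square roots of Dirichlet forms. J. Funct. Anal. 201 (2003).

\bibitem[Cwi77]{Cwi77} M. Cwikel. Weak type estimates for singular values and the number of bound states of Schr\"odinger operators. Ann. of Math. 106 (1977).

\bibitem[DL92]{DL92} E. B. Davies and J. M. Lindsay. Non-commutative symmetric Markov semigroups. Math. Z. 210 (1992).

\bibitem[EfR90]{EfR90} E. Effros and Z.-J. Ruan. On approximation properties for operator spaces. Internat. J. Math. 1 (1990).

\bibitem[GJL20]{GJL20} L. Gao, M. Junge and N. LaRacuente. Fisher information and logarithmic Sobolev inequality for matrix-valued functions. Ann. Henri Poincar\'e 21 (2020).

\bibitem[Gri94]{Gri94} A. Grigor'yan. Heat kernel upper bounds on a complete non-compact manifold. Rev. Mat. Iberoamericana 10 (1994).

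\bibitem[HJX10]{HJX10} U. Haagerup, M. Junge and Q. Xu. A reduction method for noncommutative $L_p$-spaces and applications. Trans. Amer. Math. Soc. 362 (2010).

\bibitem[Kig01]{Kig01} J. Kigami. Analysis on fractals. Cambridge University Press, 2001.

\bibitem[Kus89]{Kus89} S. Kusuoka. Dirichlet forms on fractals and products of random matrices. Publ. Res. Inst. Math. Sci. 25 (1989).

\bibitem[LeS97]{LeS97} D. Levin and M. Solomyak. The Rozenblum-Lieb-Cwikel inequality for Markov generators. J. Anal. Math. 71 (1997).

\bibitem[LSZ20]{LSZ20} G. Levitina, F. Sukochev and D. Zanin. Cwikel estimates revisited. Proc. Lond. Math. Soc. 120 (2020).

\bibitem[LiZ26]{LiZ26} S. Liu and X. Zhang. Cwikel estimates and Weyl's laws for $L\log L$ potentials on quantum tori. arXiv:2610.20373.

\bibitem[McP22]{McP22} E. McDonald and R. Ponge. Cwikel estimates and negative eigenvalues of Schr\"odinger operators on noncommutative tori. J. Math. Phys. 63 (2022).

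\bibitem[Nas58]{Nas58} J. Nash. Continuity of solutions of parabolic and elliptic equations. Amer. J. Math. 80 (1958).

\bibitem[Pau02]{Pau02} V. Paulsen. Completely bounded maps and operator algebras. Cambridge University Press, 2002.

\bibitem[Pis96]{Pis96} G. Pisier. The operator Hilbert space OH, complex interpolation and tensor norms. Mem. Amer. Math. Soc. 122 (1996).

\bibitem[Rum11]{Rum11} M. Rumin. Balanced distribution-energy inequalities and related entropy bounds. Duke Math. J. 160 (2011).

\bibitem[Uhl77]{Uhl77} A. Uhlmann. Relative entropy and the Wigner-Yanase-Dyson-Lieb concavity in an interpolation theory. Comm. Math. Phys. 54 (1977).

\bibitem[VeW26]{VeW26} M. Vernooij and M. Wirth. The differential structure of generators of KMS-symmetric quantum Markov semigroups. arXiv:2610.09678.

\bibitem[Xio17]{Xio17} X. Xiong. Noncommutative harmonic analysis on semigroup and ultracontractivity. arXiv:1603.04247.

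\end{thebibliography}
\end{document}
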